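# The Electroweak Mass Spectrum without Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the boson spectrum of the Standard Model from the $SU(2)\otimes U(1)$ lattice functional integral, in four dimensions and infinite volume, without fermions. At fixed couplings and cutoff $\Lambda$, the exact $Z$ propagator agrees with the tree propagator at all momenta, up to a relative error of order $\Lambda^2/(vM_W)$. When the lattice spacing $\varepsilon$ and the coupling $g$ vanish with $g\sqrt{\log(1/\varepsilon)}=o(\varepsilon^2)$, the vector fields converge to a massless photon and free $W^\pm$, $Z$ bosons with $M_W=M_Z\cos\theta_W$. For $g=o(\varepsilon^3)$ we also obtain the Higgs boson. The main tool is an infrared bound for composite operators that are odd under a reflection.

# 1 Introduction

The central prediction of the electroweak theory, as presented in the lectures of Novaes [1], is the spectrum

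$$M_\gamma=0,\qquad M_W=\frac{gv}{2},\qquad M_Z=\frac{M_W}{\cos\theta_W},\qquad M_H=\sqrt{2\lambda}\,v .\tag{1}$$

It is read off from the quadratic terms of the Lagrangian and then corrected order by order. This procedure gives no bound on the distance between the tree propagators and those of the full functional integral.

Such control has recently been obtained in simpler models. Chatterjee [2] proved that the $SU(2)$ theory with a Higgs field of fixed length has a massive Gaussian continuum limit. In four dimensions he requires $g=O(\varepsilon^{200})$. Rajasekaran, Yakir and Zhou [3] treated other compact groups, under a similar restriction. In both works the symmetry is completely broken, so there is no photon and no Weinberg angle. There is no Higgs boson either.

Here we treat the electroweak group with its quartic potential, and obtain all four masses in (1). To our knowledge this has not been done before. For the model of [2] in four dimensions, our result replaces $g=O(\varepsilon^{200})$ by $g=o(\varepsilon^2)$. We also bound the neutral propagators at fixed lattice spacing. As in [2, 3], the continuum limit is a free theory.

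Section 1.1 recalls the earlier ideas that we use. In Chapter 2 we define the model and state the results. In Chapter 3 we write the exact field equations and bound their nonlinear terms. Chapter 4 is devoted to the neutral bosons, and Chapter 5 to the $W$ and the continuum limit.

## 1.1 A Chronology of the Rigorous Higgs Mechanism

**1955** Dirac [4]: charged fields dressed by the electromagnetic potential.

**1976** Fröhlich, Simon and Spencer [5]: infrared bound for the gradient of a spin field. Our Eq. (10) extends it to odd composite operators.

**1978** Osterwalder and Seiler [6]: reflection positivity of lattice gauge theories, and mass generation for masses large in lattice units. Fröhlich, Israel, Lieb and Simon [7]: general theory of chessboard estimates.

**1981** Bricmont *et al.* [8]: spin waves controlled by infrared bounds and integration by parts, a method extended to $O(N)$ models in [9]. We follow this strategy.

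**1981** Fröhlich, Morchio and Strocchi [10]: gauge invariant composite fields for the weak bosons. Our fields are lattice versions of theirs.

**1984–86** Balaban *et al.* [11]; Kennedy and King [12]: mass gap and long range order in the Abelian Higgs model.

**2024** Chatterjee [2]: Proca limit of the $SU(2)$ model in $d$ dimensions, for $g=O(\varepsilon^{50d})$.

**2026** Rajasekaran, Yakir and Zhou [3]: Proca limit for a completely broken group $G$, for $g^2\le\varepsilon^{100d\dim G}$. Bringmann, Cao, Hairer and Zhao [13]: construction of the non-Abelian Yang–Mills–Higgs measure in two dimensions.

# 2 The Standard Model on the Lattice

## 2.1 Constructing the Model

We work in lattice units. We identify $SU(2)$ with the unit quaternions, and the doublet $\phi$ with a quaternion $\Phi$ such that $|\Phi|^2=2\phi^\dagger\phi$. An imaginary quaternion $q=q^1\mathbf i+q^2\mathbf j+q^3\mathbf k$ has a *neutral part* $q^3$ and a *charged part* $q^+=q^1+iq^2$. The map $q\to e^{\mathbf k\beta/2}qe^{-\mathbf k\beta/2}$ fixes $q^3$ and multiplies $q^+$ by $e^{i\beta}$.

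Each link carries $U_{xy}=\bar U_{yx}\in SU(2)$ and a real hypercharge field $B_{xy}=-B_{yx}$. Let $d$ be the lattice exterior derivative, $d^*$ its adjoint, and $\Delta=d^*d+dd^*$. Let $U_{p,x}$ be the product of the links around the oriented plaquette $p$, starting at its corner $x$. We define

$$u_{xy}=e^{\mathbf kg'B_{xy}/2},\qquad n_x=\frac{\Phi_x}{v},\qquad D_{xy}=U_{xy}\Phi_y\bar u_{xy}-\Phi_x,$$

$$G_{p,x}=\frac2g(U_{p,x}-1),\qquad H_x=\frac{|\Phi_x|^2-v^2}{2v}.$$

With the masses *defined* by (1), the Wilson action with potential $\frac\lambda4(|\Phi|^2-v^2)^2$ is exactly

$$S=\frac12\sum_p\big(|G_p|^2+(dB)_p^2\big)+\frac12\sum_e|D_e|^2+\frac12M_H^2\sum_xH_x^2 .\tag{2}$$

It is invariant under

$$U_{xy}\to\Omega_xU_{xy}\bar\Omega_y,\qquad\Phi_x\to\Omega_x\Phi_xe^{\mathbf kg'\alpha_x/2},\qquad B\to B+d\alpha .\tag{3}$$

We integrate $e^{-S}$ with Haar and Lebesgue measures on a torus of side $N\in4\mathbb N$, setting $B=0$ on the axial spanning tree rooted at the origin. Four closed modes of $B$ remain. The action is periodic in them, and each is integrated over one period (or omitted if $g'=0$).

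We denote by $\langle\cdot\rangle$ any subsequential limit as $N\to\infty$. Such limits exist by Section 3.2. We also allow the *frozen* model $\lambda=\infty$, in which $|\Phi|=v$ and $H$ is absent.

Let $s,c,t$ be the sine, cosine and tangent of a fixed $\theta_W\in[0,\pi/2)$, with $g'=tg$. We abbreviate $M=M_W$. Our small parameter is

$$\boxed{\ \kappa=\frac1{vM}=\frac{g}{2M^2}\ }$$

which is $\Lambda^2/(vM_W)$ in physical units.

We assume that $M\le1$ and $\kappa\le1$, and that either $M/C_0\le M_H\le1$ or the model is frozen. In particular $g/2\le1/v=M\kappa\le\kappa$. Constants $C$ depend only on $\theta_W$ and $C_0$.

## 2.2 Introducing the Physical Fields

The imaginary quaternions

$$K_{xy}=\frac1M\,\mathrm{Im}(\bar n_xD_{xy})=\kappa\,\mathrm{Im}(\bar\Phi_xU_{xy}\Phi_y\bar u_{xy}),\qquad V_{xy}=\tfrac12(K_{xy}-K_{yx})$$

are $SU(2)$ invariant, and $K_{yx}=-\bar u_{xy}K_{xy}u_{xy}$. The $Z$ boson and the electromagnetic field strength are the fully gauge invariant fields

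$$Z=cV^3,\qquad F=d\,(sV^3+B/c).$$

To first order in the unitary gauge, these are the usual $cW^3-sB$ and $d(sW^3+cB)$.

The $W$ is charged and needs a dressing. Choose, in a translation covariant way, a shortest lattice path $[w,x]$ that stays within a bounded distance of the segment from $w$ to $x$. For the box $Q=[-L,L]^4\cap\mathbb Z^4$, put

$$\varphi_x=\frac1{|Q|}\sum_{w\in Q}B([w,x]),\qquad W_{xy}=\tfrac12\big(e^{ig'\varphi_x}K^+_{xy}-e^{ig'\varphi_y}K^+_{yx}\big),$$

where $B([w,x])$ is the sum of $B$ along the path. Thus $W=W^1+iW^2$ is $V^+$ after the transformation (3) with $\alpha=-\varphi$. A gauge transformation multiplies $W$ by one overall phase.

We write $Z(f)=\sum_ef_eZ_e$, and similarly for the other fields. Lattice $\ell^r$ norms are denoted by $|f|_r$. For random variables, $\|X\|_r=\langle|X|^r\rangle^{1/r}$ and $\|X\|=\|X\|_2$.

## 2.3 The Spectrum

The tree level variances of $Z(f)$, $F(f)$ and $H(f)$ are

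$$\sigma_Z^2=(f,(d^*d+M_Z^2)^{-1}f),\qquad\sigma_F^2=(d^*f,\Delta^{-1}d^*f),\qquad\sigma_H^2=(f,(\Delta+M_H^2)^{-1}f).$$

**Theorem 1 (fixed cutoff).** *Let $f$ be real, with smooth Fourier transform $\hat f$ on the Brillouin zone. Then*

$$\big|\langle Z(f)^2\rangle-\sigma_Z^2\big|\le C\kappa\,\sigma_Z^2 .\tag{4}$$

*If $\hat f$ is supported in $|p|\ge q$, and $vq\ge1$, then*

$$\big|\langle F(f)^2\rangle-\sigma_F^2\big|\le C\Big(\kappa+\frac1{vq}\Big)\sigma_F^2 .$$

*If $\hat f$ is supported in $|p_\mu|,|p_\nu|\ge q$ for two directions $\mu\ne\nu$, and $vM_Hq\ge1$, then*

$$\big|\langle H(f)^2\rangle-\sigma_H^2\big|\le C\Big(\kappa+\frac1{vM_Hq}\Big)\sigma_H^2 .$$

For a smooth, compactly supported form $f$ on $\mathbb R^4$, let $f^{(k)}(x)=\varepsilon^kf(\varepsilon x)$. We test $W^1,W^2,Z$ with $f^{(3)}$, and $F,dH$ with $f^{(2)}$. Using $dH$ removes an additive constant from $H$. We take $L=\lceil\ell/\varepsilon\rceil$, where $(-\ell,\ell)^4$ contains the supports of the test forms.

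**Theorem 2 (continuum limit).** *Let $\varepsilon\to0$ with $M_W=\varepsilon m_W$, where $m_W>0$ is fixed, and*

$$g\sqrt{\log(1/\varepsilon)}=o(\varepsilon^2).$$

*Then $W^1,W^2,Z,F$ converge jointly, in finite dimensional distributions, to independent centered Gaussian fields. The first three have the Proca covariance*

$$\frac{\delta_{\mu\nu}+p_\mu p_\nu/m^2}{p^2+m^2},\qquad m=m_W,\ m_W,\ \frac{m_W}{\cos\theta_W}.$$

*The fourth is the free Maxwell field strength. For $\theta_W=0$ the condition $g=o(\varepsilon^2)$ suffices.*

*If moreover $M_H=\varepsilon m_H$, with $m_H>0$ fixed, and $g=o(\varepsilon^3)$, then $dH$ converges jointly with them to the gradient of an independent free scalar field of mass $m_H$.*

# 3 Beyond the Quadratic Lagrangian

## 3.1 Reflection Positivity

A *slab* consists of two neighboring slices $x_\mu=k$ and $x_\mu=k+1$, together with the links between them. Its *mirror* is the plane $x_\mu=k+\frac12$, and $\theta$ denotes the reflection in this plane.

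On the torus, gauge to $U=1$, $B=0$ the links that cross a given mirror and the opposite one. The two halves become independent integration variables once we insert a factor $e^{-\eta\sum B^2}$. Gauge invariant expectations are recovered as $\eta\to0$, since the closed modes then become uniformly distributed over their periods.

Let $a$ and $b$ be the real vectors of components of $(2U/g,B,\Phi)$ on the two slices of the slab. The terms of (2) that cross its mirror add up to $\frac12|a-b|^2$. We write the corresponding Gaussian at the opposite mirror as a Fourier integral. The measure then becomes a positive mixture of expressions

$$d\nu(a,\dots)\ \overline{d\nu(b,\dots)}\ e^{a\cdot b},\tag{5}$$

where $\nu$ is a complex measure on one half of the torus.

Let $z$ have independent standard complex Gaussian entries, with expectation $\mathsf E$ and $\mathsf E|z_i|^2=1$. Then $e^{a\cdot b}=\mathsf E\,e^{a\cdot z+b\cdot\bar z}$. This gives reflection positivity [6]: $\langle\overline{\theta A}\,A\rangle\ge0$ when $A$ depends on one half.

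## 3.2 On the Size of Local Fields

Let $\mathcal Z(S)$ be the partition function, and let $S_\square$ be the part of $S$ inside a block of $2^4$ sites. The chessboard estimate [7] says that the expectation of a nonnegative function of one block is at most the $16/N^4$ power of the expectation of the product of its reflected copies. All terms of $S$ are nonnegative, so

$$\langle e^{S_\square/2}\rangle\le\big[\mathcal Z(S/2)/\mathcal Z(S)\big]^{16/N^4}.$$

We count the powers of $g$ as in [14], ignoring factors $e^{o(N^4)}$.

For an upper bound on $\mathcal Z(S/2)$, we keep the scalar kinetic terms on a spanning tree and the potential at its root. The $\Phi$ integral is then at most $C^{N^4}$. So is the Gaussian integral over $B$, whose matrix has integer entries and hence determinant at least one. Among the $SU(2)$ plaquettes we keep those containing the first direction, and integrate the transverse links slice by slice. Each link gives $Cg^3$. Thus $\mathcal Z(S/2)\le(Cg^9)^{N^4}$.

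For a lower bound on $\mathcal Z(S)$, consider the set $|U_e-1|\le g$, $|B_e|\le1$, $|\Phi_x-v|\le1$, before any gauge fixing. On it $S\le CN^4$, and its volume is at least $(g^{12}/C)^{N^4}$. A configuration is determined by its tree links and its representative in the tree gauge, with unit Jacobian. On our set the tree links fill a volume at most $(Cg^3)^{N^4}$. Thus $\mathcal Z(S)\ge(g^9/C)^{N^4}$.

The powers of $g$ cancel, and for large $N$ we obtain

$$\boxed{\ \langle e^{S_\square/2}\rangle\le C\ }\tag{6}$$

The symbol $\mathcal P$ will stand for any polynomial, with bounded degree and bounded coefficients, in the components of boundedly many neighboring quantities

$$U_e,\quad u_e,\quad n_x,\quad D_e,\quad G_{p,x},\quad(dB)_p,\quad M_HH_x,\quad g^{-2}\big(\bar u_p-1+\tfrac12\mathbf kg'(dB)_p\big),$$

where $u_p=e^{\mathbf kg'(dB)_p/2}$. We shall often use

$$|n_x|^2=1+2H_x/v=1+\kappa\mathcal P,\qquad U_{xy}n_y=(n_x+D_{xy}/v)\,u_{xy}.\tag{7}$$

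By (6) and (7), every moment of $\mathcal P$ is bounded uniformly in the couplings.

This remains true after a complex shift $a\to a+z$ or $b\to b+z$. Indeed, the listed quantities are entire functions of the components. The shift changes $U$ by $gz/2$, and it changes $B$ and $\Phi$ by $z$. Since $g$, $gv$, $1/v$ and $M_H$ are bounded, each shifted quantity is bounded by a polynomial in the moduli of the unshifted ones, times $e^{C|z|}$. Only the nearby entries of $z$ occur.

## 3.3 On Operators that are Odd under a Reflection

**One slab.** Let $P(a,b)$ be entire, of at most exponential growth, with $P(b,a)=-P(a,b)$. Using the Bargmann representation [15], define

$$\Psi(z)=\int d\nu(a,\dots)\,e^{a\cdot z}P(a,z).$$

For entire functions $A_1,A_2$ of exponential growth,

$$\mathsf E\big[e^{a\cdot z+b\cdot\bar z}A_1(z)A_2(\bar z)\big]=e^{a\cdot b}\,\mathsf E\big[A_1(b+z)A_2(a+\bar z)\big].$$

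This is immediate for exponentials, and follows in general by expanding in powers. Together with (5) and the oddness of $P$, it turns $\mathsf E|\Psi|^2\ge0$ into

$$\big\langle\mathsf E\,P(a,b+z)\,\overline{P(a+z,b)}\big\rangle\le0 .$$

Put $P_a=P(a+z,b)-P(a,b)$ and $P_b=P(a,b+z)-P(a,b)$. An entire function of $z$ that vanishes at zero has mean zero. The last inequality therefore reads $\|P\|^2+\langle\mathsf E\,P_b\bar P_a\rangle\le0$, and gives

$$\|P\|\le\max\big(\|P_a\|,\|P_b\|\big),\tag{8}$$

where the norms on the right include $\mathsf E$. If $P$ is odd only on actual configurations, we apply this to $\frac12[P(a,b)-P(b,a)]$ and again obtain (8).

**Many slabs.** Let $Y_k$ be an odd function of the $k$th slab in a given direction, and let $Y_k^l$ be its translate to the $l$th slab. Reflection in the $j$th mirror sends $Y_k$ to $-Y_k^{2j-k}$. Hence

$$\gamma_k(r)=-\big\langle\overline{Y_k^{k+2r}}\,Y_k\big\rangle\ge0\qquad(r\ne0).$$

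Expand $\|\sum_{r=1}^JY_k^{k+2r}\|^2\ge0$, divide by $J$, and let $J\to\infty$. We find $\sum_{r\ne0}\gamma_k(r)\le\|Y_k\|^2$.

For $l\ge k+2$, the Schwarz inequality for the mirror $j=\lfloor(k+l)/2\rfloor$ gives

$$2|\langle\bar Y_lY_k\rangle|\le\gamma_k(j-k)+\gamma_l(j-l).$$

Each $\gamma_k(r)$ occurs for at most two pairs. Adding the terms with $|k-l|\le1$, we get

$$\Big\|\sum_kY_k\Big\|^2\le5\sum_k\|Y_k\|^2 .\tag{9}$$

**Local operators.** Let $O=\mathcal P$ be gauge invariant, built from the variables of one slab, and odd under its mirror. Let $O_x$ be its translates, and take $P=\sum f_xO_x$, summed over one slab.

At a fixed configuration, each term of $P_a$ has mean zero in $z$ and is independent of all but boundedly many others. By Section 3.2, $\|P_a\|^2\le C\sum|f_x|^2$. The same holds for $P_b$. From (8) and (9),

$$\boxed{\ \|O(f)\|\le C|f|_2\ }\tag{10}$$

Such an operator fluctuates no more than white noise, at any momentum. We have not assumed any decay of correlations.

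## 3.4 The Field Equations

For an infinitesimal change of variables $\delta$, let $X$ be $\delta S$ minus the divergence of $\delta$. Integration by parts gives

$$\langle XA\rangle=\langle\delta A\rangle .\tag{11}$$

**The $SU(2)$ field.** For an imaginary quaternion 1-form $\xi$, take

$$\delta U_{xy}=\tfrac g4\big(n_x\xi_{xy}\bar n_xU_{xy}+U_{xy}n_y\xi_{xy}\bar n_y\big).\tag{12}$$

This preserves Haar measure. Put $\Gamma_{p,x}=\mathrm{Im}(\bar n_xG_{p,x}n_x)$, and let $\Gamma_p$ be its average over the four corners. Differentiating (2) gives $\delta S=\sum_e\xi_e\cdot X_e$, with

$$X_{xy}=\tfrac12\sum_{p\ni xy}(\Gamma_{p,x}+\Gamma_{p,y})+\tfrac12M^2\big(|n_x|^2K_{xy}-|n_y|^2K_{yx}\big).$$

Here the plaquettes are oriented along $xy$. By (7), the last term is $M^2V_{xy}+\mathcal P/v$. For adjacent corners, (7) also gives

$$\Gamma_{p,y}=\bar u_{xy}\Gamma_{p,x}u_{xy}+\mathcal P/v .$$

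We must still relate $\Gamma$ to $dV$. Number the corners of $p$ from 1 to 4. Let $\tilde\Phi_i$ be the Higgs fields transported back along the boundary to corner 1, so that $\tilde\Phi_1=\Phi_1$, $\tilde\Phi_2=U_{12}\Phi_2\bar u_{12}$, and so on. A full turn gives $\tilde\Phi_5=U_{p,1}\Phi_1\bar u_p$. Successive differences are of the form $\mathcal P$, and

$$\tilde\Phi_5-\tilde\Phi_1=M\big(G_{p,1}n_1-t(dB)_pn_1\mathbf k+g\mathcal P\big).$$

The transport of $K_{i,i+1}$ to corner 1 is $\tilde K_i=\kappa\,\mathrm{Im}(\overline{\tilde\Phi_i}\tilde\Phi_{i+1})$. Since $\mathrm{Im}(\bar qq')$ is antisymmetric in $q,q'$,

$$\sum_{i=1}^4\tilde K_i=\kappa T_p+\Gamma_{p,1}-t|n_1|^2(dB)_p\mathbf k+\frac{\mathcal P}v,\qquad T_p=\mathrm{Im}\big[\overline{(\tilde\Phi_3-\tilde\Phi_1)}(\tilde\Phi_4-\tilde\Phi_2)\big]=\mathcal P .\tag{13}$$

Conjugation by $u_e$ fixes neutral parts and multiplies charged parts by $e^{ig'B_e}$. We remove these conjugations and use $K=\kappa v\mathcal P$, arriving at

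$$\boxed{\ X=d^*\Gamma+M^2V+\frac1vR,\qquad\Gamma=dV+t\,dB\,\mathbf k+\kappa R'\ }\tag{14}$$

The remainders have the form

$$R^3,\ R'^3=\mathcal P,\qquad R^+,\ R'^+=\mathcal P+\sum_{e\ \mathrm{nearby}}v\,(e^{ig'B_e}-1)\,\mathcal P .\tag{15}$$

The remainder $R_e$ involves only the plaquettes that contain $e$, and $R'_p$ involves only $p$. Each therefore lies in any slab whose mirror bisects its cell. Each is odd under that mirror, because all the other terms in (14) are. Their neutral parts are gauge invariant, so (10) applies to them.

From (7) we also find

$$\delta K_{xy}=\tfrac12(\xi_{xy}+u_{xy}\xi_{xy}\bar u_{xy})+\kappa\mathcal P\xi .\tag{16}$$

**The hypercharge field.** For $\delta B=\zeta$, direct differentiation gives

$$X_B=d^*dB-tM^2V^3,\qquad\delta K=-t\zeta\mathbf k+\kappa\mathcal P\zeta .\tag{17}$$

**The Higgs field.** Take $\delta\Phi_x=\chi_xn_x$. The identity $n_x\cdot D_{xy}=H_y-H_x-|D_{xy}|^2/2v$ shows that $dH=\mathcal P$, and gives

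$$X_H=(\Delta+M_H^2)H+\frac1v\Big(\frac12\sum_{y\sim x}|D_{xy}|^2+2M_H^2H^2-4\Big),\tag{18}$$

$$\delta H=(1+\kappa\mathcal P)\chi,\qquad\delta K_{xy}=(\chi_x+\chi_y)K_{xy}/v=\kappa\mathcal P\chi .\tag{19}$$

# 4 The Neutral Bosons

## 4.1 The Propagators

For a real 1-form $\xi$, we combine the $SU(2)$ and hypercharge variations by the Weinberg rotation. Their parameters are $(c\xi\mathbf k,-s\xi)$ for the $Z$ and $(s\xi\mathbf k,c\xi)$ for the photon. Thus $X_Z=cX^3-sX_B$ and $X_\gamma=sX^3+cX_B$.

By (14) and (17), the mass term of $X_\gamma$ is $(s-ct)M^2V^3=0$. That of $X_Z$ is $(c+st)M^2V^3=M_Z^2Z$. Applying (10) to the remainders,

$$\boxed{\ \big\|X_Z(\xi)-Z\big((d^*d+M_Z^2)\xi\big)\big\|+\big\|X_\gamma(\xi)-F(d\xi)\big\|\le C\Big(\frac{|\xi|_2}v+\kappa|d\xi|_2\Big)\ }\tag{20}$$

Up to terms $\kappa\mathcal P\xi$, the first variation shifts $Z$ by $\xi$ and fixes $sV^3+B/c$. The second does the reverse.

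In (18), each term in the bracket belongs to a site or a link. Given two directions $\mu\ne\nu$, such a term lies in a slice perpendicular to at least one of them. Its difference in that direction is an odd slab operator. If $\chi=\nabla_\mu\chi'=\nabla_\nu\chi''$, where $\nabla$ is the lattice difference, summation by parts and (10) give

$$\boxed{\ \big\|X_H(\chi)-H\big((\Delta+M_H^2)\chi\big)\big\|\le\frac Cv\big(|\chi'|_2+|\chi''|_2\big)\ }\tag{21}$$

These relations and (11) extend by continuity from finitely supported to summable test functions.

Now let $A$ be $Z(f)$, $F(f)$ or $H(f)$, with tree variance $\sigma^2$. We choose the variation as follows. In the second line $F(f)=F(d\xi)$, because $dF=0$.

| Field | Variation | Bounds | $\vartheta$ |
|---|---|---|---|
| $Z$ | $\xi=(d^*d+M_Z^2)^{-1}f$ | $\lvert d\xi\rvert_2\le\sigma,\ \lvert\xi\rvert_2\le\sigma/M$ | $\kappa$ |
| $F$ | $\xi=\Delta^{-1}d^*f$ | $\lvert d\xi\rvert_2=\sigma,\ \lvert\xi\rvert_2\le C\sigma/q$ | $\kappa+1/(vq)$ |
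| $H$ | $\chi=(\Delta+M_H^2)^{-1}f$ | $\lvert\chi'\rvert_2,\lvert\chi''\rvert_2\le C\sigma/(M_Hq)$ | $\kappa+1/(vM_Hq)$ |

In each case $\|A-X\|\le C\vartheta\sigma$.

The quantity $\delta A$ is the sum of the test function ($d^*f$ for the photon) against the variation, with a local coefficient $1+\kappa\mathcal P$. By the symmetry of the torus, the mean of this coefficient is the same on all links, or on all sites. Hence $\langle\delta A\rangle=(1+O(\kappa))\sigma^2$. By (11),

$$\|A\|^2=\langle\delta A\rangle+\langle(A-X)A\rangle=(1+O(\kappa))\sigma^2+O(\vartheta\sigma\|A\|).$$

Since $\vartheta\le2$, this gives first $\|A\|\le C\sigma$, and then Theorem 1. ∎

## 4.2 On the Need for the Parameter $\kappa$

The tree propagator cannot be accurate at all momenta when $\kappa$ is large, however small $g$ may be. To see this, take the frozen model with $M\le1$ and $v$ large. For this model the derivations of (6) and (13) do not use $\kappa\le1$. Therefore $(dZ)_p=c\kappa T_p^3+\mathcal P$.

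Let $\delta_3$ and $\delta_4$ be the rotations $\delta_3\tilde\Phi_3=\tilde\Phi_3\mathbf i/v$ and $\delta_4\tilde\Phi_4=\tilde\Phi_4\mathbf j/v$, with all other variables fixed. Then $\delta_3\delta_4T^3_p=-1+\mathcal P/v$. Two integrations by parts give

$$1-C/v\le\big|\big\langle T_p^3\,(\delta_3S\,\delta_4S-\delta_3\delta_4S)\big\rangle\big|\le C\|T_p^3\| .$$

Thus $\|(dZ)_p\|\ge\kappa/C-C$, whereas its tree value is at most one. The condition $vM_W\gtrsim\Lambda^2$ in (4) is therefore necessary for this model.

# 5 The $W$ Boson and the Continuum Limit

## 5.1 On the Choice of Dressing

The phase $\varphi$ is not compatible with reflections. For each direction $\mu$ we introduce one that is:

$$\varphi^\mu_x=\frac1{|Q|}\sum_{w\in Q}\big\{B([w,w'])+B([w',x])\big\}.$$

Here $w'$ is the projection of $w$, along $\mu$, on the slice of $x$. A superscript $[\mu]$ indicates the gauge transformation $\alpha=-\varphi^\mu$.

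Let $j$ be a finitely supported current with $d^*j=0$. Then $j=d^*h$ for a finitely supported $h$, and $B(j)=dB(h)$. By (10), $dB$ extends continuously to $\ell^2$. It vanishes on co-exact forms, so we may replace $h$ by $d\Delta^{-1}j$. Therefore

$$\|B(j)\|^2\le C\,(j,\Delta^{-1}j).$$

The currents that define $\varphi_x$ and $\varphi^\mu_x$ are supported in $Q$. By counting the paths through a link $e$, we see that they are sums of two types:

- bulk currents, bounded by $C(1+|e-x|)^{-3}$;
- currents in the slice of $x$, bounded by $C(1+|e-x|)^{-2}$.

The kernel of $\Delta^{-1}$ is at most $C(1+|x-y|)^{-2}$. For either type this gives $|\Delta^{-1}j(e)|\le C(1+|e-x|)^{-1}$, and so $(j,\Delta^{-1}j)\le C\log L$. The currents of $\varphi_x-\varphi^\mu_x$ and of $B^{[\mu]}_e$ are conserved. Hence, inside $Q$,

$$\|\varphi_x-\varphi_x^\mu\|+\|B_e^{[\mu]}\|\le C\sqrt{\log L},\qquad\|W_e-V_e^{+[\mu]}\|_1\le\frac{Cg\sqrt{\log L}}M .\tag{22}$$

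Moreover, $B_e^{[\mu]}$ is an average of fluxes through $O(L^2)$ plaquettes, so (6) gives $\|B^{[\mu]}_e\|_{12}\le CL^2$. Interpolating with (22),

$$\|B^{[\mu]}_e\|_3\le C(\log L)^{3/10}L^{4/5}\le CL .\tag{23}$$

We are also free to enlarge the box in Theorem 2. If $\varphi'$ belongs to a larger $\ell$, the same estimate bounds $\varphi_x-\varphi'_x-\varphi_0+\varphi'_0$. The two versions of $W(f^{(3)})$ thus differ by the common phase $e^{ig'(\varphi_0-\varphi_0')}$, up to $O(g\sqrt{\log L}/\varepsilon^2)$ in $L^1$. This phase depends only on $B$. It does not affect the joint law, because at fixed $U,B$ the measure is invariant under constant $\alpha$.

## 5.2 The Infrared Bound for Charged Fields

We can write $\varphi_x^\mu=\tau(x_\mu)+\varphi_x^\perp$. The increment of $\tau$ across a slab is an average of $B$ over its crossing links, and $\varphi^\perp$ is the same linear function of $B$ in every slice.

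Translations and reflections along $\mu$ therefore preserve this gauge up to a constant $\alpha$, which cancels in the products $\bar YY'$ of charged fields. When the crossing links of a mirror are trivial, we can subtract the value of $\tau$ there. On each side, $\varphi^\mu$ then depends only on the variables of that side. Consequently (8) and (9) hold for slab sums of $V^{+[\mu]}$, $R^{+[\mu]}$ and $R'^{+[\mu]}$ over cells that contain the direction $\mu$.

It remains to estimate $P_a$ and $P_b$. The shift now also changes $\varphi_y^\mu$, by

$$\omega_y=\sum_ej_y(e)z_e,\qquad|j_y(e)|\le C(1+|e-y|)^{-2}.$$

The sum runs over one slice of $Q$, so $\mathsf E|\omega_y|^2\le C$. We expand each term of (15) in $g'\omega$. There are three contributions.

1. **The terms with $\omega=0$.** They depend locally on $z$, and the argument for (10) applies. By (23), $\|v(e^{ig'B^{[\mu]}}-1)\|_3\le CML$. With Hölder's inequality, their contribution is at most $C(1+ML)|f|_2$.

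2. **The terms linear in $\omega$ that come from the factor $v\,e^{ig'B_e}$.** They have the form $vg'\sum_xf_x\mathcal P_x(z)\,\omega_y$, with $y$ near $x$. Write $\omega_y=\sum_rj_y(x+r)z_{x+r}$. For fixed $r$, each product $\mathcal P_x(z)z_{x+r}$ has mean zero and is independent of all but boundedly many others. The contribution is at most $CM\sum_r(1+|r|)^{-2}|f|_2\le CML|f|_2$.

3. **The Taylor remainders.** Each has norm at most $Cg(1+ML)$. In one slab $|f|_1\le CL^{3/2}|f|_2$, so they contribute at most $CgL^{3/2}(1+ML)|f|_2$.

For $MV^+=\mathcal P$ the terms containing $ML$ are absent. Let $f$ be supported inside $Q$, on cells that contain the direction $\mu$, and suppose that $gL^{3/2}\le1$. We have shown that

$$\boxed{\ M\|V^{+[\mu]}(f)\|\le C|f|_2,\qquad\|R^{+[\mu]}(f)\|,\ \|R'^{+[\mu]}(f)\|\le C(1+ML)|f|_2\ }\tag{24}$$

## 5.3 Taking the Limit

Under the hypotheses of Theorem 2, $ML$ stays bounded, while $gL^{3/2}\to0$ and $\kappa\sqrt{\log L}\to0$.

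**The test functions.** The operators $MZ$, $dH$ and, by (14), $F$ are odd and of the form $\mathcal P$. We apply (10) to them, and (22) and (24) to each component of $W$. In the limit, each smeared field has $L^1$ norm at most $C\|f\|_{L^2(\mathbb R^4)}$, with $C$ independent of $\ell$.

It therefore suffices to treat dense families of test forms, enlarging the box when necessary. We take

$$(d^*d+m^2)\xi\ \ \text{for }W,Z,\qquad d\xi+d^*h\ \ \text{for }F,\qquad(\Delta+m_H^2)\partial_1\partial_2\xi\ \ \text{for }dH,$$

with $\xi$ and $h$ smooth and compactly supported. The first and third families are dense because their symbols are invertible almost everywhere. The second is dense by the Hodge decomposition.

The same bound lets us replace derivatives by lattice differences. Then $F(d^*h)=0$. The vector variations are $\xi^{(1)}$, and the Higgs variation is $\chi=d^*\nabla_1\nabla_2\xi^{(-2)}$. Writing $\xi$ for $\xi^{(1)}$, and $f$ for the lattice function that multiplies $W$, $Z$, $sV^3+B/c$ or $H$, we have

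$$|\xi|_\infty,|\chi|_\infty=O(\varepsilon),\quad|\xi|_2,|f|_1=O(\varepsilon^{-1}),\quad|d\xi|_2=O(1),\quad|\chi'|_2,|\chi''|_2=O(\varepsilon^{-2}).$$

**The field equations.** The error in (20) is $O(\kappa)$. The error in (21) is $O(1/v\varepsilon^2)=O(g/\varepsilon^3)$.

For the $W$, split $\xi=\xi^1\mathbf i+\xi^2\mathbf j$ into parts $\xi_\mu$ supported on links of direction $\mu$. We perform (12) with $\xi_\mu$ in the gauge $[\mu]$. This still preserves Haar measure, since $\varphi^\mu$ does not depend on $U$.

Both $\xi_\mu$ and $d\xi_\mu$ live on cells that contain the direction $\mu$. Thus (14) and (24) give

$$\big\|X^{[\mu]}(\xi_\mu)-V^{[\mu]}\big((d^*d+M^2)\xi_\mu\big)\big\|=O(\kappa).$$

By (22), replacing $V^{+[\mu]}$ by $W$ costs $O(g\sqrt{\log L}\,|f|_1/M)=O(\kappa\sqrt{\log L})$ in $L^1$. For $g'=0$ the dressing is trivial and this error is absent.

Let $A$ be any real linear combination of the smeared fields, and let $\delta$ be the sum of the corresponding variations. We have proved that

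$$\|A-X\|_1\to0 .\tag{25}$$

**The variation of the fields.** By (16), (17), (19) and (22), each variation shifts its own field by its parameter and leaves the others fixed, at fixed dressing. The error per cell is $O(\varepsilon\kappa+\varepsilon g\sqrt{\log L})$ in $L^1$.

The hypercharge variation also changes $\varphi$, by $O(\varepsilon L)=O(1)$. This changes $W$ by $O(g/M)=O(\varepsilon\kappa)$. Multiplying all these errors by $|f|_1$, we find

$$\|\delta A-\sigma^2\|_1\to0,\tag{26}$$

where, in continuum notation,

$$\sigma^2=\sum_{W^1,W^2,Z}\big(\xi,(d^*d+m^2)\xi\big)+\|d\xi_\gamma\|_{L^2}^2+\big(\chi,(\Delta+m_H^2)\chi\big).$$

This is the variance of $A$ for the independent free fields of Theorem 2.

**The limiting law.** We finish with Stein's method for characteristic functions [16]. Let $\psi(y)=\langle e^{iyA}\rangle$. By (11), (25) and (26),

$$\psi'(y)=i\langle Xe^{iyA}\rangle+o(1)=-y\langle\delta A\,e^{iyA}\rangle+o(1)=-y\sigma^2\psi(y)+o(1),$$

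uniformly for bounded $y$. For the hypercharge variation, (11) is applied to the average of $e^{iyA}$ over constant $\alpha$, which is gauge invariant. Since $\psi(0)=1$,

$$\boxed{\ \langle e^{iA}\rangle\longrightarrow e^{-\sigma^2/2}\ }$$

This proves Theorem 2. ∎

# 6 Closing Remarks

The spectrum (1), including the massless photon and the relation $\rho=M_W^2/(M_Z^2\cos^2\theta_W)=1$, follows from the full bosonic functional integral in the limit of Theorem 2. The result holds in every infinite volume state obtained from our periodic boxes.

The frozen model with $\theta_W=0$ is the $SU(2)$ model of [2], up to the normalization of the couplings. That paper uses the stereographic projection of the unitary gauge link, where we use its imaginary part. The two differ by $O(v^{-3})$, so the smeared fields differ by $O(\kappa^2)$ in probability. Its $SU(2)$ theorem therefore holds in four dimensions whenever $g=o(\varepsilon^2)$.

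Our results have several limitations. There are no fermions, the hypercharge field is noncompact, and the couplings vanish in the continuum limit. Theorem 1 holds at fixed couplings, but we have not evaluated its constants. It concerns real Euclidean momenta, and does not prove a mass gap or an exactly massless photon at finite spacing.

Finally, Section 4.2 shows that the scale $g\sim\varepsilon^2$ cannot be passed by a bound valid at all lattice momenta. It does not show the same for the continuum limit. One loop power counting suggests that the bare masses (1) remain correct for all $g=o(\varepsilon)$, and this wider range remains open.
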